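# Ascending decompositions into star forests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alavi, Boals, Chartrand, Erdős and Oellermann conjectured in 1987 that every graph with $\binom{m+1}2$ edges decomposes into graphs of sizes $1,\dots,m$, each isomorphic to a subgraph of the next. Katsamaktsis, Letzter, Pokrovskiy and Sudakov proved this for large $m$. We prove, for large $m$, the stronger conjecture of Faudree, Gyárfás and Schelp that the parts can be star forests. Moreover, each part can be the disjoint union of a matching and a bounded number of stars. A matching and one star do not suffice.

## 1 Introduction

A *decomposition* of a graph $G$ is a collection of subgraphs whose edge sets partition $E(G)$. The *size* of a graph is its number of edges. Most decomposition problems prescribe the parts, and must therefore restrict $G$. The following problem allows every $G$ of the right size, and asks only that the parts resemble one another.

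**Conjecture 1** (Alavi, Boals, Chartrand, Erdős and Oellermann [2]). *Every graph of size $\binom{m+1}2$ has a decomposition $H_1,\dots,H_m$ in which $H_i$ has size $i$ and, for $i<m$, is isomorphic to a subgraph of $H_{i+1}$.*

Such a decomposition is an *ascending subgraph decomposition*, or ASD. If $G$ is a star forest then so are all the parts. Hence star forests form the smallest class from which one could hope always to draw them. Faudree, Gyárfás and Schelp asked whether this class is enough.

**Conjecture 2** (Faudree, Gyárfás and Schelp [6]; see also [11]). *Every graph of size $\binom{m+1}2$ has an ASD into star forests.*

Conjecture 2 has been verified for several classes of graphs. Faudree and Gould [5] proved it for forests. Fu [8] used matchings for graphs of maximum degree up to about $m/2$. Ma, Zhou and Zhou [12] used single stars for star forests whose components have size at least $m$. Aroca and Lladó [4] treated bipartite graphs in which the $i$th largest degree on one side is at least $m-i+1$ for every $i$.

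For arbitrary graphs, the strongest earlier result is due to Katsamaktsis, Letzter, Pokrovskiy and Sudakov [11], who proved Conjecture 1 for large $m$. Their parts contain pieces of complete bipartite graphs as well as stars. They left Conjecture 2 open and pointed to very dense graphs as an obstacle to their method.

We prove Conjecture 2 for large $m$, in a stronger form. A *$K$-forest* is a star forest in which at most $K$ components have more than one edge.

**Theorem 3.** *There are absolute constants $K$ and $m_0$ such that, for $m\ge m_0$, every graph of size $\binom{m+1}2$ has an ASD into $K$-forests.*

The concluding section of [11] asks whether one can always take each part to be the disjoint union of a star and a matching, that is, whether $K=1$ works. It does not.

**Proposition 4.** *For every $m\ge5$, some graph of size $\binom{m+1}2$ contains no $1$-forest of size $m$.*

*Proof.* Take a subgraph of $K_{m-1,m-1}$ of size $\binom{m+1}2$. In a $1$-forest, distinct edges have distinct ends on the side that does not contain the centre of the largest star. So there are at most $m-1$ edges. ∎

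**Notation.** We ignore isolated vertices and allow stars of size $0$. We write $+$ for vertex-disjoint union, $e(U)$ for the number of edges inside $U$, and $e(U,U')$ for the number between $U$ and $U'$. The notation $\alpha\ll\beta$ means that $\alpha>0$ is sufficiently small in terms of $\beta$. Constants implicit in $O(\cdot)$ are absolute. Throughout, $c=100$.

We first reduce Theorem 3 to graphs of maximum degree at most $cm$, following [11]. There are then two cases.

**Graphs far from complete.** If no subgraph has average degree close to $m$, we orient $G$ with in-degrees well below $m/2$. Random grouping and Vizing's theorem then almost decompose $G$ into slightly fewer than $m/2$ isomorphic star forests. As in [8, 11], we cut each of these into a large part and a small part, and cover the remainder by matchings.

**Graphs close to complete.** Otherwise $G$ differs from a clique in few edges. Now the largest parts may have to span the graph, so an approximate argument is not enough. We adapt the decomposition of a clique into two-star forests due to Akiyama and Kano [1]. An exact averaging argument finds the largest parts. Small groups of parts then remove the irregular portion of $G$, and we finish by adjusting an orientation.

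## 2 Finding ascending star forest decompositions

### 2.1 Decompositions with prescribed sizes

The reduction produces graphs whose size need not be a binomial coefficient. For $I\subseteq[m]$ put $I(j)=|\{x\in I:x\ge j\}|$, so that $\sum_jI(j)=\sum I$. An *$I$-decomposition* is a decomposition $F_1,\dots,F_m$ in which $e(F_j)=I(j)$ and $F_{j+1}$ is isomorphic to a subgraph of $F_j$. We call $F_j$ *row $j$*. An $[m]$-decomposition is an ASD listed in reverse order.

Call $I\subseteq[m]$ *admissible* if it omits at most three elements of $[m]$, all larger than $m/2$. Writing $h=|I|$, we then have $m-j-2\le I(j)\le m-j+1$ for all $j\in[m]$, and $I(j)=h-j+1$ for $j\le m/2$.

**Lemma 5.** *For every $\varepsilon>0$ there is $K$ such that the following holds for large $m$. Let $I\subseteq[m]$ be admissible, and let $G$ satisfy $e(G)=\sum I$ and $\Delta(G)\le cm$. Suppose that*
$$e(U)\le(\tfrac12-\varepsilon)m|U|\quad\text{for all }U\subseteq V(G).\tag{1}$$
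*Then $G$ has an $I$-decomposition into $K$-forests.*

**Lemma 6.** *There is $\varepsilon>0$ such that the following holds for large $m$. Let $I\subseteq[m]$ be admissible, and let $G$ be a non-complete graph with $e(G)=\sum I$ and $\Delta(G)\le cm$. If (1) fails, then $G$ has an $I$-decomposition into $3$-forests.*

These are proved in Sections 4 and 5. We also use the following result.

**Theorem 7** ([11, Theorem 4]). *Suppose that a graph of size $\binom{r+1}2$ is an edge-disjoint union of stars, the $i$th of which has size at least $\min\{1600i,20(r+1)\}$. Then it decomposes into stars of sizes $1,\dots,r$.*

### 2.2 Proof of main result

*Proof of Theorem 3.* A complete graph has an ASD into stars. So Lemmas 5 and 6 give a constant $K'$ with this property: for large $\ell$, every graph of size $\binom{\ell+1}2$ and maximum degree at most $c\ell$ has an ASD into $K'$-forests. For an admissible $I\subseteq[\ell]$, they likewise give an $I$-decomposition of every non-complete graph of size $\sum I$ and maximum degree at most $c\ell$.

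Let $G_0=G$ have size $\binom{m+1}2$. While $G_{i-1}$ has a vertex $v_i$ of degree greater than $c\sqrt{e(G_{i-1})}$, let $S_i$ be the star of all its edges in $G_{i-1}$, and put $G_i=G_{i-1}-v_i$. Suppose that this stops at $G'=G_k$, and put $e'=e(G')$. If $k=0$ we are done, so assume $k\ge1$. Each step lowers $\sqrt{e(G_i)}$ by at least $c/2=50$. Consequently
$$e(S_i)\ge5000(k-i+1)\qquad\text{and}\qquad\sqrt{e(G)}-\sqrt{e'}\ge50k.\tag{2}$$

We next decompose $G'$ into $K'$-forests $F_1,\dots,F_\ell$. Fix a large constant $e_0$.

- If $e'\le e_0$, let $\ell=e'$ and use single edges.
- If $e'>e_0$ and $e'=\binom{\ell+1}2$ for some $\ell$, use an $[\ell]$-decomposition.
- Otherwise take the least positive $\ell$ for which $x=\binom{\ell+1}2-e'\ge1.6\ell$. Then $x<2.6\ell$, so $x$ is a sum of three distinct integers in $(\ell/2,\ell]$. Omit these from $[\ell]$ to obtain $I$, and use an $I$-decomposition.

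In the last two cases $\Delta(G')\le c\ell$ and $\ell\le\sqrt{2e'}+3$. In all cases (2) gives $r:=m-\ell\ge50k$. Also $e(F_j)\le\ell-j+1$, and consecutive sizes differ by at most one.

For $j=1,\dots,\ell$ in turn, put $y=m-j+1$. We extend $F_j$ to size $y$ by a vertex-disjoint substar of some $S_i$. The number of unused edges in $\bigcup S_i$ is at least
$$\binom{y+1}2-\binom{y-r+1}2\ge\frac{ry}2.$$
So some $S_i$ has at least $25y$ unused edges, of which at most $2y$ meet $F_j$. We take the substar there, leaving at least $24y\ge20(r+1)$ edges in $S_i$.

The added stars have non-increasing sizes, all at least $r$. Exactly $\binom{r+1}2$ edges remain. By (2), Theorem 7 applies to what is left of $S_k,\dots,S_1$, and supplies the $r$ smallest parts. We obtain an ASD into $(K'+1)$-forests. ∎

## 3 Preliminary lemmas

### 3.1 Matchings

The next lemma is standard; compare [7, 8, 13].

**Lemma 8.** *Let $D$ be an integer and let $\Delta(J)<D$.*

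*(a) $J$ decomposes into $D$ matchings whose sizes differ by at most one.*

*(b) If non-negative integers $x_i\le\max\{1,e(J)/D\}$ sum to $e(J)$, then $J$ decomposes into matchings of sizes $x_i$.*

*Proof.* Given two edge-disjoint matchings of different sizes, switching along a suitable alternating path moves one unit of size from the larger to the smaller. With Vizing's theorem this gives (a).

For (b), we may assume that $x_1\ge x_2\ge\cdots$ and $x_1\le e(J)/D$. Take $M_1,\dots,M_D$ from (a), and append empty matchings. Then $|M_i|\ge x_i$ for $i\le D$ and $|M_l|\le x_l$ for $l>D$. If some $|M_i|>x_i$, then some $l>D$ has $|M_l|<x_l\le x_i$, and we move one unit from $M_i$ to $M_l$. Repeating this proves (b). ∎

### 3.2 Almost decomposing into isomorphic star forests

We use Hakimi's theorem [10]: if $d$ is an integer and $e(U)\le d|U|$ for all $U$, then the graph has an orientation with all in-degrees at most $d$. Combining such an orientation with random choices is familiar from work on star arboricity [3].

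**Lemma 9.** *Let $0<\varepsilon<1/10$ and $\zeta>0$. There is $K$ such that the following holds for large $m$. Suppose that $G$ satisfies (1), $\Delta(G)\le cm$ and $m^2/3\le e(G)\le m^2$. Let $k$ be an integer with $(1-\varepsilon/2)m/2\le k\le m/2$. Then there are integers $0\le q\le K$, $a\ge\sqrt m$ and $t\ge\varepsilon m/4000$ such that $k$ edge-disjoint copies of $qK_{1,a}+tK_2$ cover all but at most $\zeta m^2$ edges of $G$.*

*Proof.* Choose $\eta$ and an integer $D$ with $1/m\ll1/D\ll\eta\ll\varepsilon,\zeta$. Put $d=\lceil\varepsilon m/10\rceil$. Orient $G$ with in-degrees at most $\lceil(1/2-\varepsilon)m\rceil$.

Split the out-edges of each vertex $v$ into *bundles* of exactly $d$ edges, centred at $v$, and a set of *loose* edges. Make the number of loose edges at least $\min\{d^+(v),d\}$ and less than $2d$. Let there be $N$ bundles and $L$ loose edges in total. Then
$$N\le10m/\varepsilon,\qquad L\ge\frac d{cm}e(G)\ge\frac{\varepsilon m^2}{3000}.$$
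Say that an edge *loads* its head, and also its tail if it is loose. Each vertex is loaded by at most $(1/2-3\varepsilon/4)m$ edges, no two of them in the same bundle.

Put $g=\lceil(1+\eta)k/D\rceil$. Assign each bundle and each loose edge to one of $g$ groups, independently and uniformly. Call an edge *bad* if either of the following holds.

1. It loads a vertex that is loaded by at least $D$ edges of its group.
2. One of its ends is the centre of a bundle that lies in its group but does not contain it.

The expected load of a vertex in a group is at most $(1-\varepsilon)D$, and each vertex is the centre of at most $10c/\varepsilon$ bundles. By Chebyshev's inequality and a union bound, an edge is bad with probability at most $\eta^7$.

Call a group *good* if it has at most $\eta^5Dm$ bad edges, $N/g\pm\eta^5Dm/d$ bundles, and $L/g\pm\eta^5Dm$ loose edges. By the inequalities of Markov and Chebyshev, a group is good with probability $1-O(\eta^2)$. Fix an outcome with $(1-O(\eta^2))g$ good groups, and put
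$$q^*=\Big\lfloor\frac Ng+\frac{\eta^5Dm}d\Big\rfloor,\qquad a^*=\Big\lceil\frac d{D-1}\Big\rceil,\qquad t^*=\frac L{gD}.$$
Then $q^*\le40D/\varepsilon$ and $q^*a^*=Nd/(gD)+O(\eta^5m)$.

Consider a good group and delete its bad edges. Replace the centre of each bundle by $a^*$ new vertices, each taking at most $D-1$ of its edges. The resulting graph has maximum degree less than $D$, so Lemma 8(a) splits it into $D$ almost equal matchings. Since edges of the second bad type were deleted, each matching corresponds to a star forest in $G$. This forest consists of loose isolated edges and at most $q^*$ substars of bundles, each of size at most $a^*$.

Each forest has $e(G)/(gD)+O(\eta^5m)$ edges, and so has at least $t^*-O(\eta^5m)$ loose edges. Its number of bundle edges is at most $q^*a^*$, and on average over the group it is $q^*a^*-O(\eta^5m)$. Hence all but $O(\eta^2D)$ of the forests have at least $q^*a^*-\eta^3m$ bundle edges. Each such forest contains $F=qK_{1,a}+tK_2$, where
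$$a=\lceil(1-\eta)a^*\rceil,\qquad q=\max\{0,\lceil q^*-\eta^2m/a^*\rceil\},\qquad t=\lfloor t^*-\eta m\rfloor.$$

Altogether we obtain $(1-O(\eta^2))gD\ge k$ copies of $F$, and $e(F)\ge e(G)/k-O(\eta m)$. The required bounds on $q,a,t$ follow. ∎

## 4 Graphs far from complete

*Proof of Lemma 5.* We may assume $\varepsilon<1/10$. Choose $1/m\ll\zeta\ll\lambda\ll\rho\ll\varepsilon$. Take $r=\rho m+O(1)$ with $m-r$ even, and put $k=(m-r)/2$ and $h=|I|$.

Lemma 9 gives edge-disjoint copies $B_1,\dots,B_k$ of $F=qK_{1,a}+tK_2$, where $q\le K$, and a remainder $R_0$ of size at most $\zeta m^2$. Call the $q$ stars of a copy its *large stars*. Since $e(G)=m^2/2+O(m)$,
$$\rho^2m/2\le e(F)-(m+r)\le2\rho^2m.\tag{3}$$

**Lowering the degrees of the remainder.** For $i=1,2,\dots$, suppose that what remains of $R_0$ has a vertex $v$ of degree at least $2(i+K)/\lambda$. Choose a copy of $F$, not chosen before, in which $v$ is not the centre of a large star. Remove from $R_0$ a star $T_i$ of size $i$ centred at $v$. We require it to avoid the centres of the large stars of this copy, and to have at most $\lambda a$ leaves in each of those stars.

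These choices are possible. We have $i\le\sqrt{2\zeta}\,m+1$, and $v$ is the centre of a large star in at most $c\sqrt m$ copies. Taking a $\lambda$-fraction of the neighbours of $v$ in each large star, rounded down, and all its neighbours outside the large stars, gives at least $\lambda(d(v)-q)-q\ge i$ permissible leaves. Here $d(v)$ is the current degree in $R_0$.

The process stops after $s\le\sqrt{2\zeta}\,m$ steps, and then $\Delta(R_0)\le\lambda m$. Relabel so that $B_j$ is the copy chosen for $T_{s+1-j}$, for $j\le s$.

**Cutting the copies.** Put $b=\lfloor(1-2\lambda)a/2\rfloor$. Let $Q=qK_{1,2b}+2uK_2$, where $u$ is chosen so that $e(Q)\in\{m+r+1,m+r+2\}$. By (3),
$$s+1\le t-2u\le2\rho^2m,\qquad u\ge2r.$$
Order the edges of $Q$ as follows:

1. $u$ isolated edges;
2. $b$ edges from each large star, taking the stars in the order $1,\dots,q$;
3. the other $b$ edges of each large star, in the order $q,\dots,1$;
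4. the other $u$ isolated edges.

Let $Q_x$ consist of the first $x$ edges. By symmetry, the last $x$ edges also form a copy of $Q_x$.

Embed $Q$ in each $B_j$, mapping large stars into large stars and isolated edges to isolated edges. For $j\le s$, choose the embedding to avoid $T_{s+1-j}$. This is possible because that star meets at most $\lambda a+1$ leaves of each large star and at most $s+1$ isolated edges. For $j>s$, choose the embeddings independently and uniformly at random.

For $j\le k$, row $j$ receives the first $\min\{I(j),h-s\}$ edges of this copy of $Q$, together with $T_{s+1-j}$ if $j\le s$. Row $2k+1-j$ receives the last $I(2k+1-j)$ edges. These sets are disjoint, because
$$m+r-5\le I(j)+I(2k+1-j)\le m+r+1.$$
The first $2k$ rows now have the right sizes, and each is isomorphic to a subgraph of the preceding one. Row $2k$ is a matching.

**The last $r$ rows.** Let $R$ be the graph of unused edges. For $j>s$, at most seven edges of the copy of $Q$ are unused. For $j\le s$, its unused edges lie among its last $r+2s+7\le u$ edges, and so are isolated. Thus every large star of every $B_j$ has at least $2b-7\ge(1-3\lambda)a$ used edges.

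Fix a vertex $v$. It has at most $\lambda m$ unused edges in $R_0$, and at most $3\lambda cm$ in large stars centred at $v$. In every other copy $B_j$ it has at most one edge. For $j>s$, this edge is unused with probability at most
$$\max\{3\lambda,(t-2u+7)/t\}\le10^4\rho^2/\varepsilon,$$
independently over $j$. There are at most $2m^2$ vertices. By Chernoff's bound we can therefore choose the embeddings so that
$$\Delta(R)\le\lambda m+3\lambda cm+s+10^4\rho^2m/\varepsilon<r/4.$$

Finally, $e(R)=\sum_{j>2k}I(j)\ge\binom{r+1}2-3r$, and each term of the sum is at most $r$. Lemma 8(b), with $D=\lceil r/4\rceil$, splits $R$ into matchings forming the last $r$ rows. Every row is a $(K+1)$-forest. ∎

## 5 Graphs close to complete

This section proves Lemma 6. Choose $1/m\ll\varepsilon\ll\delta\ll\theta\ll1$, and put
$$h=|I|,\qquad D=\lceil\delta m\rceil,\qquad z=10D,\qquad q=\lfloor\theta m\rfloor.$$

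### 5.1 Sorting the vertices

Let $U$ violate (1). Comparing $e(U)$ with $\binom{|U|}2$ and with $e(G)$ gives $|U|=(1+O(\varepsilon))m$. It follows that $G$ differs from the clique on $U$ in $O(\varepsilon m^2)$ edges. Define
$$T=\{v:|N(v)\triangle U|\le\delta m/2\},\qquad S=\{v:d(v)<\delta m\},\qquad Y=V(G)\setminus(T\cup S),$$
and put $n=|T|$. Counting the edges in which $G$ differs from the clique gives $|Y|+|T\triangle U|=O(\varepsilon m/\delta)$. Hence:

- $|Y|\le\delta^6m$ and $|n-m|\le\delta^6m$;
- $|N(v)\triangle T|\le\delta m$ for every $v\in T$;
- only $O(\varepsilon m^2)$ edges meet $S$.

Let $Y_1$ consist of the vertices of $Y$ with at least $\delta^2m$ neighbours in $S$, and put $Y_2=Y\setminus Y_1$. A vertex of $Y_2$ has at most $2\delta^2m$ neighbours outside $T$. It therefore has at least $\delta m/3$ neighbours and at least $\delta m/3$ non-neighbours in $T$. For each such vertex, *reserve* $\lceil\delta^2m\rceil$ of its edges to $T$. Let $G^*$ be $G$ without the reserved edges.

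Let $f$ be the number of non-edges in $T$, and put
$$\pi=\frac{e(T,S)}n,\qquad\sigma=\frac f{2n}+\frac\pi2+\frac{\delta|Y_2|}{10}.$$
Since $G$ is not complete,
$$\sigma,\ e(S)\text{ and }|Y_1|\text{ are not all zero.}\tag{4}$$

### 5.2 Pairs of centres

Given a sequence of disjoint pairs $(u_k,v_k)$, we *designate* the arcs
$$u_k\to u_l,\qquad v_k\to v_l,\qquad u_l\to v_k,\qquad v_l\to u_k\qquad(k<l),$$
whether or not they are edges of $G$. From each pair, exactly one designated arc goes to each vertex of every other pair. This is the pattern of [1].

Choose a uniformly random sequence of $n_0=\lfloor m/10\rfloor$ disjoint ordered pairs in $T$. Define $A_k\subseteq V(G)\setminus\{u_k,v_k\}$ as follows. A vertex of another pair is in $A_k$ if the designated arc to it from $(u_k,v_k)$ is an edge of $G$. Any other vertex is in $A_k$ if it is adjacent in $G^*$ to $u_k$ or $v_k$.

**Claim 10.** *The pairs can be chosen so that*
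$$\frac1{n_0}\sum_k|A_k|\ge h-1+\sigma-\frac{e(S)}n-2c|Y_1|.$$

*Proof.* For $y\in T$, let $\bar d_y\le\delta m$ be its number of non-neighbours in $T\setminus\{y\}$. The expected number of vertices of $T\setminus\{u_k,v_k\}$ missing from $A_k$ is at most
$$\frac{2n_0f}{\binom n2}+\sum_{y\in T}\Big(\frac{\bar d_y}n\Big)^2\le\frac f{2n}.$$
For $y\notin T$, let $p_yn$ be its number of $G^*$-neighbours in $T$. Then $y\in A_k$ with probability at least $p_y+p_y(1-p_y)$.

Let $e^*$ count the edges that are reserved or disjoint from $T$, so that $e^*\le e(S)+cm|Y_1|+4\delta^2m|Y_2|$. We have
$$\binom n2-f+n\sum_{y\notin T}p_y+e^*=e(G)\ge\binom{h+1}2\ge\binom n2+n(h+1-n).$$
Combining these estimates gives
$$\mathbf E|A_k|\ge h-1+\frac f{2n}+\sum_{y\notin T}p_y(1-p_y)-\frac{e^*}n.$$
Finally, $p_y(1-p_y)$ is at least $p_y/2$ for $y\in S$, and at least $\delta/5$ for $y\in Y_2$. ∎

Fix such a sequence of pairs.

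### 5.3 The shapes of the rows

At least half of the vertices of $T$ have at most $2\pi$ neighbours in $S$. Choose a set $R=\{r_1,\dots,r_z\}$ of such vertices outside the pairs. Let $J$ consist of the edges inside $S$ and those between $R$ and $S$. Then $\Delta(J)<D$ and $e(J)=O(\varepsilon m^2)$.

Choose $I_0\subseteq[3D]$ with $\sum I_0=e(J)$ as follows.

- If $e(J)=0$, let $I_0=\emptyset$.
- If $0<e(J)<2D$, let $I_0=\{e(J)\}$.
- Otherwise use $\lfloor e(J)/D\rfloor$ distinct integers in $[D/2,3D]$. This is possible because their average must lie in $[D,3D/2]$ and their number is $O(\varepsilon m/\delta)$.

Put $t=|I_0|\le\delta^6m$. By Lemma 8(b), $J$ decomposes into matchings $M_j$ of sizes $I_0(j)$. Let $\rho_j$ be the number of edges of $M_j$ that meet $R$. If $t\ge2$, the first $\lfloor D/2\rfloor$ matchings all have size $t$, and we order them so that $\rho_j$ is non-decreasing.

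Put $s=20c|Y_1|$, and let $I_3$ consist of the $s$ smallest positive integers outside $I_0$. Then $I_3\subseteq[s+1]$ and $I_3(j)\ge s-j+1$. Greedily choose edge-disjoint stars $Z_j$ of sizes $I_3(j)$, with centres in $Y_1$ and leaves in $S\setminus V(M_j)$. Use each centre at most $21c$ times. Since $2t+21cs\le\delta^2m/2$, this is possible, and every vertex of $Y_1$ keeps at least $\delta^2m/2$ unused edges to $S$. Put $J_j=M_j+Z_j$. This graph is empty for $j>3D$.

Finally, put
$$b=\lfloor m/2\rfloor,\qquad a=h-b,\qquad I_1=I\setminus[b],\qquad I_2=[b]\setminus(I_0\cup I_3).$$
Row $j$ will be the vertex-disjoint union of $J_j$, a *first star* of size $I_1(j)$, and a *second star* of size $I_2(j)$. The sets $I_0,\dots,I_3$ partition $I$, and each $I_i(j)$ is non-increasing in $j$. So any decomposition of this form proves the lemma.

For $j\le b$, the first star has size $a$ and the second has size $b_j=b-j+1-e(J_j)$. The rows $j>b$ are *single stars*. They comprise one star of each size $1,\dots,a$ and at most three further stars of size at most $a$. Note that $b-3\le a\le b+1$.

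The next claim provides room for the largest rows.

**Claim 11.** *There are distinct $k_1,\dots,k_q\in[n_0]$ with $|A_{k_j}\setminus V(J_j)|\ge a+b_j$ for all $j\le q$.*

*Proof.* Choose the indices greedily, and suppose that this fails at step $j$. Write $t_j=I_0(j)$ and $s_j=I_3(j)$. Every unused index $k$ has $|A_k\setminus V(J_j)|\le h-j-t_j-s_j$. Each of the $j-1$ used indices exceeds this bound by at most $n_0/2$, since $|A_k|\le n+2\delta m$. Thus
$$\frac1{n_0}\sum_k|A_k\setminus V(J_j)|\le h-j-t_j-s_j+\frac{j-1}2.$$

The graph $J_j$ has at most $2t+s_j$ vertices in $S$, each of which lies in at most $11\delta n_0$ of the sets $A_k$. It has at most $\rho_j+|Y_1|$ other vertices. Also $e(S)/n\le3Dt/n\le4\delta t$. Claim 10 now gives
$$\sigma+\frac{j-1}2+(1-11\delta)s_j+(t_j-\rho_j)\le26\delta t+(2c+1)|Y_1|.$$
Since $(j-1+s_j)/4\ge s/4=5c|Y_1|$, we obtain
$$\sigma+\frac{j-1}4+(t_j-\rho_j)+|Y_1|\le26\delta t.\tag{5}$$

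Every term on the left is non-negative. If $t=0$, then $e(S)=0$ and (5) contradicts (4). So $t\ge1$, and (5) gives $\pi\le52\delta t$ and $j-1\le104\delta t$.

If $t=1$, then $j=1$ and $2\pi<1$. There are then no edges between $R$ and $S$, so $t_j-\rho_j=1$, contradicting (5).

If $t\ge2$, then $j\le D/10$ and $t_j=t$. Our ordering of the matchings gives $\rho_j\le2\pi z/(D/3)=60\pi\le t/2$. This also contradicts (5). ∎

### 5.4 Allocating the rows

Assign row $j\le q$ to the pair with index $k_j$. These are the *top pairs*. Append further pairs from $T\setminus R$ until there are $b-3z$ pairs, and designate arcs by the same rule. The sets $A_k$ are not changed.

The $\ell=b-3z-q$ pairs that are not top pairs are the *lower pairs*. Let $L$ be their vertex set. Call every second lower pair, and its two vertices, *elastic*. The elastic pairs will absorb the larger errors.

Choose $3z$ further vertices $w_g^i\in T\setminus R$, for $g\in[z]$ and $i\in\{1,2,3\}$. Let $W$ consist of these vertices and $R$. The set $X$ of remaining vertices of $T$ has size $n-2b+2z$, which lies between $19D$ and $21D$.

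Set aside $3z$ consecutive rows, starting with row $\lceil m/4\rceil$, and label them by the pairs $(g,i)$. Assign the other rows in $(q,b]$ bijectively to the lower pairs, so that elastic pairs receive rows $j\ge m/5$.

A pair $(u,v)$ with row $j$ will have the first star of that row centred at $u$ and the second at $v$. If $j>3D$, then $v$ will also be the centre of a single star of size $j-3$. The single stars not yet allocated are:

- the *short* stars, of sizes $1,\dots,3D-3$;
- $3z$ *medium* stars, of sizes $m/4+O(\delta m)$;
- at most seven others.

Let $B$ consist of $X$ and the vertices of the top pairs with rows $j\le3D$. Then $25D\le|B|\le27D$. Allocate one medium star to each vertex of $B$.

### 5.5 Covering the edges that avoid $L$

We embed rows in five steps. No edge inside $L$ is used in any of them.

**Step 1: the top rows.** Let $(u,v)$ have row $j\le q$. Give each $y\in A_{k_j}\setminus V(J_j)$ a preferred centre. If $y$ is in a pair, this is the tail of the designated arc from $(u,v)$ to $y$. If $y\in R$, it is $v$. Otherwise it is $u$. Join $y$ to its preferred centre if that edge is in $G^*$, and to the other centre if not.

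The two resulting stars have sizes $m/2+O(\delta m)$, and by Claim 11 their total size is at least $a+b_j$. Each has at least $m/5$ elastic leaves adjacent to both $u$ and $v$. Discard or transfer $O(q)$ such leaves to make the sizes exactly $a$ and $b_j$.

Between top pairs, each row uses precisely those designated arcs leaving its pair that are edges of $G$. Hence these rows are edge-disjoint, and they cover all edges between distinct top pairs. If $j>3D$, then row $j$ also covers all edges from $u$ to $S\cup(W\setminus R)$ and all edges from $v$ to $R$.

**Step 2: the set $Y$.** Give each unused edge meeting $Y$ to one of its ends in $Y$. Each $y\in Y$ receives at most $cm$ edges. It receives at least $\delta^2m/2$, on account of its reserved edges or its edges to $S$.

Split these edges into short stars. While more than $\delta^2m$ remain, remove a star of an unused size in $[\delta^2m/4,\delta^2m/2]$. Write the final number, which lies in $[\delta^2m/2,\delta^2m]$, as a sum of two distinct unused sizes. Suitable sizes always exist, because this step uses only $O(\delta^{-2}|Y|)=O(\delta^4m)$ sizes in total.

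**Step 3: the set $B$.** Each $x\in B$ has $O(q)$ neighbours outside $L$ and at least $m/3$ unused edges to $L$. Taking these vertices in turn, embed the medium star at $x$ so that it contains all unused edges from $x$ to $V(G)\setminus L$. Complete it with edges to $L$.

At most $9D$ single stars remain unallocated. Embed them with distinct centres in $X$ and leaves in $L$. There is room, since a vertex of $X$ then uses at most $3m/4+O(\delta m)$ of its $m-O(q)$ edges to $L$.

**Step 4: the other top pairs.** Let $(u,v)$ have row $j$, where $3D<j\le q$. Embed the single star of size $j-3$ at $v$ so that it contains all unused edges from $v$ to $S\cup\{u\}$. There are at most $\delta m+1\le j-3$ of these. Complete the star with unused edges to elastic vertices, of which $v$ has at least $m/5$.

**Step 5: the set $W$.** Here we use three rows for each four vertices. Row $(g,i)$ has its first star at $w_g^i$ and its second at $r_g$. Reading superscripts modulo $3$, we prescribe the following leaves whenever the corresponding edge exists and is unused.

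| | Leaves of $w_g^i$ | Leaves of $r_g$ |
|---|---|---|
| every $i$ | $w_g^{i+1}$; all $w_{g'}^{i'}$ with $g'>g$; all $r_{g'}$ with $g'<g$; all of $S$; the vertex $v$ of each top pair | $w_g^{i+2}$ |
| in addition, if $i=1$ | none | all $r_{g'}$ with $g'>g$; all $w_{g'}^1$ with $g'<g$; the vertex $u$ of each top pair |
| in addition, if $i\ne1$ | all $r_{g'}$ with $g'>g$ | none |

In each row the two sets of leaves are disjoint and avoid both centres. Every edge inside $W$ is prescribed exactly once. So is every unused edge from $W$ to $S$ or to a top pair, by Steps 1 and 3 and the definition of $J$.

Each star has $O(q)$ prescribed leaves. Complete the second stars, which must have size $m/4+O(\delta m)$, with edges to $L$. This uses at most $3m/4+O(\delta m)$ edges at each $r_g$. Then complete each first star to size $a$ with leaves in $L$, avoiding the second star of its row. Both operations are possible because every vertex of $W$ has $m-O(q)$ neighbours in $L$.

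Every edge disjoint from $L$ is now used. Indeed, Steps 2 and 3 cover those meeting $Y\cup B$. The graph $J$ covers those inside $S$, and Step 5 finishes those meeting $W$. The rest meet a top pair and are covered by Steps 1 and 4.

### 5.6 The lower pairs

It remains to embed the rows and single stars allocated to the lower pairs. Orient each unused edge between two lower pairs along its designated arc. Orient an edge within a pair $(u,v)$ from $v$ to $u$. Orient all other unused edges away from $L$.

For a lower pair $(u,v)$ with row $j$, the *target* out-degree of $u$ is $a$, and that of $v$ is $b_j+j-3=b-2$. All targets are $m/2+O(1)$. Since $e(G)=\sum I$, they sum to the number of unused edges.

Every vertex of $L$ has $\ell+O(\delta m)$ out-neighbours in $L$, and the two vertices of a pair have no common out-neighbour in $L$. So every out-degree is within $O(q)$ of its target, and every pair has $O(q)$ common out-neighbours.

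For a non-elastic pair $(u,v)$, both bounds improve to $O(\delta m)$. To see this, note that all but $O(\delta m)$ top pairs avoid $B$ and are completely joined to $\{u,v\}$. For each such top pair, exactly two of the four joining edges are unused, namely the designated arcs leaving $(u,v)$. These contribute one to each out-degree and have different heads. There are only $O(\delta m)$ other out-neighbours outside $L$, and $\ell+q=m/2+O(\delta m)$.

We now correct the out-degrees. Repeatedly choose a vertex $x$ above its target and a vertex $y$ below its target, and reverse a directed path $x\to x'\to x''\to y$. We require that:

- its edges are designated arcs that have not been reversed before;
- $x'$ and $x''$ are elastic, and each has been an inner vertex of fewer than $\sqrt\theta\,m$ earlier paths.

At most $O(qm)$ paths are needed. Thus only $O(\sqrt\theta\,m)$ elastic vertices are ever excluded by the second condition. Also, each vertex meets only $O(\sqrt\theta\,m)$ designated arcs that are non-edges or have been reversed.

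To find a path, renumber the lower pairs in their given order and place $u_1,\dots,u_\ell,v_1,\dots,v_\ell$ on a circle. Each vertex has designated arcs to the next $\ell-1$ vertices. Choose $\kappa\in[\ell/2,5\ell/2]$ such that $\kappa$ steps round the circle lead from $x$ to $y$. Take $x'$ and $x''$ within distance $\ell/20$ of the points $\kappa/3$ and $2\kappa/3$ steps after $x$, respectively. All three arcs are then designated. Each of these two windows contains at least $\ell/25$ elastic vertices, so we can choose $x'$ and then $x''$ to satisfy the requirements.

When the process ends, every out-degree equals its target. A non-elastic vertex was never an inner vertex of a path, so it meets only $O(\delta m)$ reversed arcs. Hence a non-elastic pair has $O(\delta m)\le q-4$ common out-neighbours. An elastic pair has $O(\sqrt\theta\,m)\le m/5-4$. In either case, the pair $(u,v)$ with row $j$ has at most $j-4$ common out-neighbours.

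Let the first star of row $j$ consist of all out-edges of $u$; it does not contain $v$. Of the $b_j+j-3$ out-neighbours of $v$, at least $b_j$ lie outside $N^+(u)\cup\{u\}$. Use $b_j$ of them as the leaves of the second star. The other $j-3$ out-edges of $v$ form its single star. This completes the decomposition and proves Lemma 6. ∎

## 6 Conclusion

Theorem 3 settles the conjecture of Faudree, Gyárfás and Schelp for large $m$. Our argument does not reach small $m$, so it does not prove Conjecture 1 or Conjecture 2 for every $m$.

We have also not determined the least possible $K$. Proposition 4 shows that it is at least $2$. Lemma 6 uses only three stars besides the matching, but the constant arising from Lemma 9 is large.

**Problem 12.** *Does every graph of size $\binom{m+1}2$ have an ASD in which each part is the disjoint union of two stars and a matching?*
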